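\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Not}[Def]{Notation}
\newtheorem{Ass}[Def]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

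\title{Dimension free consistency of local particle filters for strongly coupled signals and correlated observation noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} High dimensional filters are localized: the estimate at a site uses only nearby and recent observations. The known guarantees for localization assume weak coupling, small noise or linear dynamics. We show that in continuous time none of these is needed. We consider lattice diffusions with local interactions of arbitrary strength, bounded moments and nondegenerate, possibly correlated noise. A filter that sees only a space-time box of side $r$ has an excess mean square error of order $1/r$ for the observed quantities, on average over the box and uniformly in dimension and time. Under an observability condition all local marginals of the posterior are recovered in total variation. It follows that a local particle filter approximates the optimal filter to any accuracy with an ensemble size that depends neither on the dimension nor on the time horizon. No ergodicity, mixing or filter stability is assumed. The results cover the stochastic Lorenz 96 model for every forcing and all positive noise levels, observed at all sites or at two sites out of three.

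\tableofcontents

\section{Introduction}

A filter has to turn a stream of noisy measurements into the conditional distribution of the state that produced them. When this state is a large spatial field, the two standard families of algorithms fail in opposite ways. Ensemble Kalman--Bucy filters (EnKBFs) are affordable, but for nonlinear signals their mean field limit is in general not the posterior \cite{ES}. Particle filters converge to the posterior, but need a number of particles that is exponential in the dimension \cite{SBBA}.

The usual remedy is localization, see for example \cite{Pot}. Rebeschini and van Handel \cite{RvH1} asked whether it removes the curse of dimensionality. They proved that it does for discrete time models with sufficiently weak interactions, where the posterior has exponentially decaying correlations. They also showed that conditioning can create phase transitions at stronger coupling \cite{RvH2}. Localized ensemble Kalman filters have been analysed for small observation noise \cite{dWT} and for linear Gaussian models \cite{CSW}. In this work we answer the question for diffusions with interactions of any strength, in the correlated noise framework of Ertel and Stannat \cite{ES}.

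Let $\T=(\mathbb{Z}/n\mathbb{Z})^k$ carry the maximum distance. We write $S^\rho$ for the set of sites within distance $\rho$ of $S\subset\T$, and $N_\rho(v)=\{v\}^\rho$. At each site $v$ there are a signal component $X^v\in\R^q$ and an observation $Y^v\in\R^{q'}$, with
\begin{align}\label{model}
\begin{split}
\dd X^v_t&=B^v(X_t)\dd t+C^v\dd W^v_t+\tilde C^v\dd V^v_t,\\
\dd Y^v_t&=H^v(X_t)\dd t+\Gamma^v\dd V^v_t,\qquad Y_0=0 .
\end{split}
\end{align}
The $W^v,V^v$ are independent Brownian motions, independent of $X_0$. Together with $X_0$ they generate the filtration $(\cF_t)$. The dimension of the signal is $d_x=qn^k$.

\begin{Ass}\label{ass}
There is an integer $K\geq k,q,q'$ such that the following holds for every site $v$.
\begin{itemize}
\item[(i)] $B^v$ and $H^v$ depend only on the sites in $N_K(v)$. With $|\cdot|_v$ the Euclidean norm of these coordinates, $|B^v(0)|+|H^v(0)|\leq K$ and
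\[
|H^v(x)-H^v(x')|\leq K|x-x'|_v,\qquad |B^v(x)-B^v(x')|\leq K(1+|x|_v+|x'|_v)|x-x'|_v .
\]
\item[(ii)] With $R^v=\Gamma^v(\Gamma^v)^\tr$, the eigenvalues of the joint noise covariance
\[
\Sigma^v=\begin{pmatrix}C^v(C^v)^\tr+\tilde C^v(\tilde C^v)^\tr&\tilde C^v(\Gamma^v)^\tr\\ \Gamma^v(\tilde C^v)^\tr&R^v\end{pmatrix}
\]
lie in $[1/K,K]$.
\item[(iii)] The signal exists for all times, and $\E\exp\big(\sup_{t\leq s\leq t+1}|X^v_s|^2/K\big)\leq2$ for all $t\geq0$.
\end{itemize}
\end{Ass}

Assumption \ref{ass} is in force throughout, and nothing in it is required to be small. The signal may be chaotic or have several phases, and the initial law may have long range dependence. Invertibility of $\Sigma^v$ follows from the nondegeneracy condition under which the EnKBF is shown to be well posed in \cite{ES}. Condition (iii) holds, for instance, if $B^v(x)+x^v$ is bounded and the initial components are sub-Gaussian.

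We want to approximate the posterior
\[
\eta_t=\Pb(X_t\in\cdot\mid\cY_t),\qquad \cY_t=\sigma(Y_s,\ s\leq t).
\]
Fix an integer $r$. A \emph{block} $A\subset\T$ is a product of $k$ intervals, each having between $\min(r,n)$ and $2r$ sites. A \emph{window} is a time interval $[t_0,t_1]$ of length $r$. We partition $\T$ into blocks and $[0,\infty)$ into windows, and measure errors by the averages
\[
\avg{a^v_t}:=\frac1{r|A|}\sum_{v\in A}\int_{t_0}^{t_1}a^v_t\,\dd t .
\]

The algorithm is the following. Let $[x]_\lambda$ denote $x$ with every coordinate clipped to $[-\lambda,\lambda]$, and let $x\one_S$ denote $x$ set to zero outside $S$. Surround $A$ by the halo $A^+=A^{r^2}$ and put
\[
\check B^v(x)=B^v([x\one_{A^+}]_\lambda),\qquad\lambda=c_1\sqrt{\log r},
\]
with a constant $c_1$ fixed in Lemma \ref{speed}. Set $G^v=\tilde C^v(\Gamma^v)^\tr(R^v)^{-1}$, and let $Q^v$ be the Schur complement of $R^v$ in $\Sigma^v$. We keep $M$ independent simulations of the signal running. At time $t_0$ their restrictions to $A^+$ are copied to particles $X^1,\dots,X^M$. These are driven by independent noises according to
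\begin{align}\label{lpf}
\begin{split}
\dd X^{i,v}_t&=\check B^v(X^i_t)\dd t+G^v\big(\dd Y^v_t-H^v(X^i_t)\dd t\big)+(Q^v)^{1/2}\dd\bar W^{i,v}_t,\qquad v\in A,\\
\dd X^{i,v}_t&=\check B^v(X^i_t)\dd t+C^v\dd W^{i,v}_t+\tilde C^v\dd V^{i,v}_t,\qquad v\in A^+\setminus A .
\end{split}
\end{align}
The \emph{local particle filter} for this block and window is
\begin{align}\label{weights}
\eta^M_t=\frac{\sum_iL^i_t\,\delta_{X^i_t}}{\sum_iL^i_t},\qquad
\log L^i_t=\sum_{v\in A}\int_{t_0}^tH^v(X^i_s)\cdot(R^v)^{-1}\Big(\dd Y^v_s-\frac{H^v(X^i_s)}{2}\dd s\Big).
\end{align}
For fixed $r$ and $M$, the number of equations needed for all blocks together is linear in $d_x$. Our main result, Theorem \ref{main}, shows that suitable $r$ and $M$ give any prescribed accuracy, whatever the values of $n$ and $t_0$.

The paper is organized as follows. The closest earlier work is named with each part.
\begin{itemize}
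\item In section \ref{sec area} we prove an area law. The relative entropy between the true model and a model in which the block is cut off from its surroundings and its past is bounded by the surface of the space-time box. Comparisons of surface and volume were used for static estimation problems with added side information in \cite{EM}, and in the time direction for the prediction of sequences in \cite{SKLV}.

\item In section \ref{sec mean} we deduce that localization costs at most $c/r$ in mean square error for the observed quantities. This rests on the classical relation between relative entropy and causal estimation error \cite{Dun,COC,Wei}. An example shows that exponential localization is false under Assumption \ref{ass}.

\item In section \ref{sec law} we pass from these means to all local marginals of the posterior, for observable models. The idea that observability turns agreement of predictions into agreement of filters is due to van Handel \cite{vH}. In \cite{RvH2} an entropy argument, with a spatial ordering of the observations in a short time interval, gives filter stability for stationary, translation invariant spin systems with direct observations. We borrow this ordering. What is added is localization in space with uniform bounds, without stationarity or translation invariance, and an argument that allows for correlated noise and unobserved components.

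\item In section \ref{sec particles} we prove the consistency of \eqref{lpf}--\eqref{weights}. The Monte Carlo error is estimated by the truncation argument of \cite{CD}.

\item In section \ref{sec L96} we verify all assumptions for the Lorenz 96 model. The moment bound adapts the weighted energy estimates of \cite{Zel}. The partial observation pattern is the one studied in \cite{LSSS}.
\end{itemize}

\section{An area law for correlated observation noise}\label{sec area}

\begin{Not}
The letter $c$ denotes constants that depend only on $K$. Further dependencies are shown as subscripts. We assume that $r$ exceeds such a constant, and we fix an arbitrary block $A$ and window $[t_0,t_1]$. Relative entropy is denoted by $\Ent(\cdot|\cdot)$, and $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$. For $\sigma$-algebras $\cK\subset\cK'$, the conditional mutual information is
\[
I(U;\cK'\,|\,\cK)=\E\,\Ent\big(\Law(U|\cK')\,\big|\,\Law(U|\cK)\big).
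\]
\end{Not}

We use the chain rule, the data processing inequality, Pinsker's inequality and the variational inequality
\begin{align}\label{DV}
\E_\sP F\leq\Ent(\sP|\sQ)+\log\E_\sQ e^F .
\end{align}
Writing $Z^v=(X^v,Y^v)$, the model \eqref{model} becomes
\[
\dd Z^v_t=(B^v,H^v)(X_t)\,\dd t+(\Sigma^v)^{1/2}\dd\beta^v_t
\]
with independent standard Brownian motions $\beta^v$. Assumption \ref{ass} gives, for $m\geq1$, $s\leq1$ and every clipping level $b\geq1$,
\begin{align}\label{moments}
\begin{split}
&\|X^v_t\|_{L^m}+\|(B^v,H^v)(X_t)\|_{L^m}\leq c_m,\qquad\|Z^v_{t+s}-Z^v_t\|_{L^m}\leq c_m\sqrt s,\\
&\E|B^v(X_t)-B^v([X_t]_b)|^2\leq c\,e^{-b^2/(2K)} .
\end{split}
\end{align}
Moreover $x\mapsto B^v([x]_b)$ is bounded by $cb^2$ and has Lipschitz constant at most $cb$. At most $c_\rho|A|/r$ sites are within distance $\rho$ of both $A$ and $A^c$.

Since the noise is additive, all equations below can be solved path by path. Their solutions are measurable functions of the initial value and the driving path. To compare driving paths we use the following standard bound, which is \cite[Proposition 1]{Leh} applied conditionally on $\cF_s$.

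\begin{Lemma}\label{girsanov}
Let $U$ be $\cF_s$-measurable, let $\theta$ be progressively measurable, and let $\tilde\beta_u=\beta_u-\beta_s+\int_s^u\theta_{u'}\dd u'$ for $u\in[s,t]$. Then
\[
\Ent\big(\Law(U,\tilde\beta)\,\big|\,\Law(U)\otimes\mathrm{Wiener}\big)\leq\frac12\,\E\int_s^t|\theta_u|^2\dd u .
\]
\end{Lemma}

We place the posterior between two other conditional laws. Write $Y^A$ for the path $(Y^v_t-Y^v_{t_0})_{v\in A}$ on the window.

\begin{Def}
For $t\in[t_0,t_1]$ let $\cY^A_t=\sigma(Y^A_s,\ t_0\leq s\leq t)$ and
\[
\cG_t=\sigma\big(X_{[0,t_0]},\ X^{A^c}_{[0,t]},\ Y_{[0,t]}\big),
\]
so that $\cY^A_t\subset\cY_t\subset\cG_t$. The conditional laws of $X_t$ given $\cY^A_t$ and given $\cG_t$ are denoted by $\eta^-_t$ and $\eta^+_t$.
\end{Def}

Thus $\eta^-$ sees only the data in the box. In contrast, $\eta^+$ sees all data, and also knows the signal exactly outside the block and before the window.

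The \emph{block model} is the following globally Lipschitz system on $A$, started from zero at time $t_0$:
\begin{align}\label{block}
\dd(\tilde X^v_t,\tilde Y^v_t)=\big(B^v([\tilde X_t\one_A]_r),\,H^v(\tilde X_t\one_A)\big)\dd t+(\Sigma^v)^{1/2}\dd\tilde\beta^v_t,\qquad v\in A .
\end{align}
We now choose its driving path so that it reproduces the true observations. For $v\in A$ set
\[
\tilde X^v_t=X^v_t-(t_0+1-t)_+X^v_{t_0},\qquad\tilde Y^v_t=Y^v_t-Y^v_{t_0},
\]
and let \eqref{block} define $\tilde\beta^v$. For $v\notin A$ define $\tilde\beta^v$ by
\begin{align}\label{outside}
\dd Z^v_t=(B^v,H^v)(X_t\one_{A^c})\,\dd t+(\Sigma^v)^{1/2}\dd\tilde\beta^v_t .
\end{align}
In both cases $\tilde\beta^v_{t_0}=0$. Let $U=(X,Y)_{[0,t_0]}$, and put
\[
\sP=\Law(U,\tilde\beta),\qquad\sQ=\Law(U)\otimes\mathrm{Wiener}.
\]
We regard $Y^A$ as the function of $\tilde\beta^A$ obtained by solving \eqref{block}. Equation \eqref{outside} has locally Lipschitz coefficients, so given $U$ the paths $Z^{A^c}$ and $\tilde\beta^{A^c}$ determine each other causally. Hence $\cG_t$ is generated by $U$ and the paths of $Y^A$ and $\tilde\beta^{A^c}$ up to time $t$. We use this as the definition of $\cG_t$ under $\sQ$. Under $\sQ$ the process $Y^A$ is the observation of the block model, and it is independent of $(U,\tilde\beta^{A^c})$.

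\begin{Thm}\label{area}
We have $\Ent(\sP|\sQ)\leq c|A|$.
\end{Thm}

This should be compared with the volume $r|A|$ of the box.

\begin{proof}
By construction $\dd\tilde\beta^v=\dd\beta^v+\theta^v\dd t$ with adapted processes $\theta^v$. By \eqref{moments}, $\E|\theta^v_t|^2\leq c$ for all $v$ and $t$. There are three cases.

If $N_K(v)\cap A=\emptyset$, then $\theta^v=0$.

If $N_K(v)\subset A$ and $t\geq t_0+1$, then $(\Sigma^v)^{1/2}\theta^v_t=(B^v(X_t)-B^v([X_t]_r),0)$, so $\E|\theta^v_t|^2\leq c/r$. These pairs $(v,t)$ have measure at most $r|A|$.

The remaining pairs have either $v\in A$ and $t<t_0+1$, or $v$ within distance $K$ of both $A$ and $A^c$. They have measure at most $|A|+r\cdot c|A|/r$.

Summing the three contributions and applying Lemma \ref{girsanov} proves the claim.
\end{proof}

As a consequence, the additional knowledge in $\cG_t$ is of little use for predicting the next observations in the block.

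\begin{Corollary}\label{slab}
Let $0<\delta\leq1$ and $J_t=I\big(Y^A_{[t,t+\delta]};\cG_t\,\big|\,\cY^A_t\big)$. Then $\int_{t_0}^{t_1-\delta}J_t\,\dd t\leq c|A|$.
\end{Corollary}
\begin{proof}
Let $D_t$ be the relative entropy of $\sP$ with respect to $\sQ$ on $\cG_t$. By the chain rule and data processing,
\[
D_{t+\delta}-D_t\geq\E\,\Ent\Big(\Law_\sP\big(Y^A_{[t,t+\delta]}\big|\cG_t\big)\,\Big|\,\Law_\sQ\big(Y^A_{[t,t+\delta]}\big|\cG_t\big)\Big).
\]
The second conditional law is $\cY^A_t$-measurable, by independence under $\sQ$. Among all $\cY^A_t$-measurable kernels in that position, the expectation is smallest for $\Law_\sP(Y^A_{[t,t+\delta]}|\cY^A_t)$. Hence $J_t\leq D_{t+\delta}-D_t$. The integral of the right hand side is at most $\delta D_{t_1}\leq\Ent(\sP|\sQ)$.
\end{proof}

\section{Localization of the posterior mean}\label{sec mean}

Let $\hat H^v_t=\E_\sQ[H^v(\tilde X_t\one_A)\,|\,\cY^A_t]$ be the optimal estimate in the block model. It is a functional of $Y^A$, and we evaluate it on the true data. This is legitimate because $\sP\ll\sQ$. Note that the block model has the wrong initial condition and the wrong boundary values.

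\begin{Thm}\label{mean}
For every block and every window,
\[
\avg{\E|\eta^+_t(H^v)-\hat H^v_t|^2}\leq\frac cr .
\]
The same bound holds for $\eta_t(H^v)-\hat H^v_t$, for $\eta^+_t(H^v)-\eta^-_t(H^v)$ and for $\eta_t(H^v)-\eta^-_t(H^v)$.
\end{Thm}

By orthogonality, $\E|\eta_t(H^v)-\hat H^v_t|^2$ is exactly the amount by which the mean square error of $\hat H^v_t$ exceeds that of the optimal filter.

\begin{proof}
Under $\sQ$ the innovations $\dd\hat I^v=(R^v)^{-1/2}(\dd Y^v-\hat H^v\dd t)$, $v\in A$, form a standard Brownian motion in the filtration $(\cY^A_t)$. By independence they also do so in $(\cG_t)$. For a bounded $(\cG_t)$-progressive process $a$, the random variable
\[
F=\int_{t_0}^{t_1}a_t\cdot\dd\hat I_t-\frac12\int_{t_0}^{t_1}|a_t|^2\dd t
\]
therefore satisfies $\E_\sQ e^F=1$. By \eqref{DV}, $\E_\sP F\leq\Ent(\sP|\sQ)$.

Put $\Delta^v_t=(R^v)^{-1/2}(\eta^+_t(H^v)-\hat H^v_t)$ and choose $a_t=\Delta_t\one_{\{|\Delta_t|\leq m\}}$. In the true model,
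\[
\dd\hat I^v_t=\Delta^v_t\dd t+(R^v)^{-1/2}\big(H^v(X_t)-\eta^+_t(H^v)\big)\dd t+(R^v)^{-1/2}\Gamma^v\dd V^v_t .
\]
The last two terms contribute nothing to $\E_\sP F$, so $\E_\sP F=\frac12\E\int|a_t|^2\dd t$. Letting $m\to\infty$ and using Theorem \ref{area} gives
\[
\E\int_{t_0}^{t_1}|\Delta_t|^2\dd t\leq c|A| ,
\]
which is the first claim. The others follow because $\hat H_t$ is $\cY^A_t$-measurable and conditional expectations are orthogonal projections.
\end{proof}

\begin{Rmk}\label{algebraic}
The error need not decay faster than $r^{-4}$. Take $k=3$, $q=1$, $q'=3$, $\tilde C=0$ and identity matrices for $C$ and $\Gamma$. Let $B$ be the discrete Laplacian minus $n^{-2}$, let $H^v$ be the discrete gradient at $v$, and start the signal in equilibrium. In three dimensions the variance per site is bounded, so Assumption \ref{ass} holds uniformly in $n$.

Consider a Fourier mode on which minus the Laplacian has eigenvalue $\mu$, and put $a=\mu+n^{-2}$. After all sites have been observed for a time $s$, its conditional variance solves
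\[
\dot p=1-2ap-\mu p^2,\qquad p_0=1/(2a).
\]
With $\omega=\sqrt{a^2+\mu}$ and $p_\infty=1/(a+\omega)$, the function $u=1/(p-p_\infty)$ solves $\dot u=2\omega u+\mu$. For $n\gg r\gg1$ and $\mu\asymp r^{-2}$ this gives $p_r-p_\infty\geq r/c$. These modes make up a fraction of order $r^{-3}$, and each contributes $\mu(p_r-p_\infty)$ to the excess error. Hence, for large $t_0$, every estimate of $H^v(X_t)$ from the last $r$ time units has average excess error at least $r^{-4}/c$.
\end{Rmk}

\section{Localization of the posterior distribution}\label{sec law}

Theorem \ref{mean} concerns only the conditional mean of $H$. To reach other functions of the state we estimate them from the observations in a short future time interval, to which Corollary \ref{slab} applies. The difficulty is that the corollary bounds information for the whole block. Since the posterior may be strongly correlated, this does not directly give a bound per site.

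\subsection{Two perturbation bounds}

The \emph{halo model} started at time $t$ is the solution $(\check X,\check Y)$ of \eqref{model} on $A^+$ with $B$ replaced by $\check B$. It uses the same Brownian motions as the true model and starts from $X_t$. Its observations $\check Y^v$ are recorded for $v\in A$ only.

\begin{Lemma}\label{speed}
Let $c_1$ be large enough, depending on $K$, and let $\mathfrak d=\sup_{t\leq s\leq t+r}\max_{v\in A^{3K}}|X^v_s-\check X^v_s|$. Then
\[
\E\,\mathfrak d^2\leq cr^{-k-8},\qquad\E|B^v(X_s)-B^v([X_s]_\lambda)|^2\leq cr^{-k-8}.
\]
With probability at least $1-cr^{-3}$, all coordinates of $\check X$ on $A^{3K}\times[t,t+r]$ are bounded by $\lambda+1$.
\end{Lemma}
\begin{proof}
The second bound follows from \eqref{moments}. Let $E$ be the event that all coordinates of $X$ on $A^+\times[t,t+r]$ are bounded by $\lambda$. Then $\Pb(E^c)\leq cr^{2k+1}e^{-\lambda^2/K}$.

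Put $\mathfrak d_j(s)=\max_{v\in A^{jK}}|X^v_s-\check X^v_s|$ and $J=\lfloor r^2/K\rfloor-1$. On $E$ we have $B^v(X_s)=\check B^v(X_s)$ for $v\in A^{JK}$. Therefore
\[
\mathfrak d_J\leq c\lambda^2r,\qquad\mathfrak d_j(s)\leq c\lambda\int_t^s\mathfrak d_{j+1}(u)\,\dd u\quad\text{for }j<J .
\]
Iterating gives $\mathfrak d\leq c\lambda^2r\,(c\lambda r)^{J-3}/(J-3)!\leq e^{-r}$ on $E$. In any case
\[
\mathfrak d\leq c\lambda^2r+\sum_{v\in A^{3K}}\int_t^{t+r}|B^v(X_s)|\,\dd s,
\]
so $\|\mathfrak d\|_{L^4}\leq cr^{k+2}$. The Cauchy--Schwarz inequality on $E^c$ and a large $c_1$ complete the proof.
\end{proof}

The second bound says that conditional laws are regular under translations.

\begin{Lemma}\label{shift}
Let $S=N_\rho(v)$ and $t\geq1$. Let $\mu$ be the conditional law of $X^S_t$ given any sub-$\sigma$-algebra of $\sigma(X_{[0,t-1]},X^{S^c}_{[0,t]},Y_{[0,t]})$. Then $\E\|\mu-\mu(\cdot-a)\|\leq c_\rho|a|$ for every vector $a$.
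\end{Lemma}
\begin{proof}
We may assume $|a|\leq1$. Define $X'$ on $[0,t]$ by adding $(s-t+1)_+a$ to $X^S_s$. Then $(X',Y)$ solves \eqref{model} with a driving path perturbed on $[t-1,t]$, and $\E\int|\theta|^2\leq c_\rho|a|^2$ by \eqref{moments}. By Lemma \ref{girsanov} and Pinsker's inequality, the laws of $(X',Y)$ and $(X,Y)$ are within $c_\rho|a|$ in total variation. The two processes share the data on which we condition, and $X'^S_t=X^S_t+a$. This proves the claim for the full $\sigma$-algebra. For smaller ones use Jensen's inequality.
\end{proof}

\subsection{Observable functions}

\begin{Def}\label{def obs}
Let $0<\delta\leq1\leq\Lambda$. A function $f$ of the state is $(\delta,\Lambda)$-observable at $v$ if there is a functional $\phi$ of the paths $(y^w_s)_{s\leq\delta,\,w\in N_\Lambda(v)}$, bounded by $\Lambda$ and $\Lambda$-Lipschitz in the supremum norm, such that
\[
\big\|\E[\phi(Y_{t+\cdot}-Y_t)\,|\,\cF_t]-f(X_t)\big\|_{L^2}\leq\delta\qquad\text{for all }t\geq1 .
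\]
The model is observable with modulus $\Lambda(\cdot,\cdot)$ if, for all $\rho$, $\delta$ and $v$, every $1$-Lipschitz function of $x^{N_\rho(v)}$ that is bounded by one is $(\delta,\Lambda(\rho,\delta))$-observable at $v$.
\end{Def}

The estimator $\phi$ only has to be nearly unbiased. Its variance may be huge, so the observations need not be accurate.

\begin{Thm}\label{functions}
For $v\in A$ let $f_v$ be a $1$-Lipschitz function of $x^{N_\rho(v)}$ that is bounded by one and $(\delta,\Lambda)$-observable at $v$. Then
\[
\avg{\E|\eta^+_t(f_v)-\eta^-_t(f_v)|}\leq c_\rho\,\delta^{1/4}+c_\Lambda\,r^{-1/8}.
\]
\end{Thm}
\begin{proof}
We reveal noisy versions of the estimators one site at a time. The first step shows that their predictions hardly depend on the extra knowledge in $\cG_t$. The other two identify these predictions with $\eta^\pm_t(f_v)$.

Let $A^\circ=\{v:N_\Lambda(v)\subset A\}$, in any fixed order. Sites outside $A^\circ$ and times outside $[t_0+1,t_1-\delta]$ contribute at most $c_\Lambda/r$, and we discard them. For fixed $t$ and $v\in A^\circ$ put
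\[
\xi_v=\phi_v(Y_{t+\cdot}-Y_t),\qquad\zeta_v=\xi_v+\sigma g_v,\qquad\sigma=r^{1/4},
\]
where the $g_v$ are standard Gaussian variables, independent of each other and of everything else. Write $\cK^-_t=\cY^A_t$ and $\cK^+_t=\cG_t$, and let $\cH^\pm_v$ be generated by $\cK^\pm_t$ and $(\zeta_w)_{w<v}$. With $N_v=\xi_v-\E[\xi_v|\cF_t]$ we have
\begin{align}\label{decomp}
\begin{split}
\E[\zeta_v|\cH^\pm_v]-\eta^\pm_t(f_v)&=\E[N_v|\cH^\pm_v]+\Big(\E[f_v(X_t)|\cH^\pm_v]-\eta^\pm_t(f_v)\Big)\\
&\quad+\E\big[\E[\xi_v|\cF_t]-f_v(X_t)\,\big|\,\cH^\pm_v\big].
\end{split}
\end{align}
The last term has $L^1$-norm at most $\delta$.

\medskip
\textbf{Step 1:} Given $\cH^-_v$, the variable $\zeta_v$ is sub-Gaussian with variance proxy $\Lambda^2+\sigma^2$. Applying \eqref{DV} to multiples of $\zeta_v$ and optimizing gives
\[
\E\big|\E[\zeta_v|\cH^+_v]-\E[\zeta_v|\cH^-_v]\big|^2\leq2(\Lambda^2+\sigma^2)\,I(\zeta_v;\cH^+_v\,|\,\cH^-_v).
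\]
By the chain rule, the informations on the right add up to $I(\zeta;\cG_t|\cY^A_t)$. This is at most $J_t$, because $\zeta$ is a function of $Y^A_{[t,t+\delta]}$ and the independent variables $g$. Corollary \ref{slab} now yields
\begin{align}\label{step1}
\avg{\E\big|\E[\zeta_v|\cH^+_v]-\E[\zeta_v|\cH^-_v]\big|}\leq\Big(\frac{c(\Lambda^2+\sigma^2)}r\Big)^{1/2}\leq c_\Lambda r^{-1/4}.
\end{align}

\textbf{Step 2:} Next we show that the variables revealed earlier say little about the error $N_v$. Let $\cH\supset\cH^\pm_v$ be generated by $\cF_t$ and $(\zeta_w)_{w<v}$. The sign of $\E[N_v|\cH]$ has the form $\psi(\zeta)$, where $\psi$ is an $\cF_t$-measurable random function with $|\psi|\leq1$. Let $\bar\psi(z)$ be the average of $\psi(z+\sigma g)$ over $g$. By Gaussian integration by parts, $\bar\psi$ is $\sigma^{-1}$-Lipschitz in the Euclidean norm, in any dimension. Moreover
\begin{align}\label{cov}
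\E\big|\E[N_v|\cH]\big|=\E[N_v\bar\psi(\xi)]\leq\Lambda\Big(\E\,\mathrm{Var}\big(\bar\psi(\xi)\,\big|\,\cF_t\big)\Big)^{1/2}.
\end{align}

Let $\check\xi$ be defined like $\xi$, but from the halo model started at time $t$. Lemma \ref{speed} gives
\[
\E|\xi-\check\xi|^2\leq c_\Lambda r^k\,\E\,\mathfrak d^2\leq c_\Lambda .
\]
Now add $\int_t^\cdot\theta_s\dd s$ to the driving path on $[t,t+\delta]$. The drift $\check B$ is $c\lambda$-Lipschitz in the Euclidean norm on $A^+$. By the Gr\"onwall lemma, $\check X$ changes by at most $ce^{c\lambda}\|\theta\|_{L^2}$ in that norm. Thus the sum over $w\in A$ of the squared supremum norms of the changes in $\check Y^w$ is at most $ce^{2c\lambda}\|\theta\|^2_{L^2}$. Each $\check Y^w$ enters at most $c_\Lambda$ of the functionals $\phi_v$, so $\check\xi$ changes by at most $c_\Lambda e^{c\lambda}\|\theta\|_{L^2}$.

By the Gaussian Poincar\'e inequality \cite[Section 5.5]{Bog}, a Wiener functional that is $\kappa$-Lipschitz along such shifts has variance at most $\kappa^2$. Hence
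\[
\mathrm{Var}(\bar\psi(\check\xi)\,|\,\cF_t)\leq c_\Lambda e^{2c\lambda}/\sigma^2 .
\]
Since $e^{c\lambda}\leq cr^{1/8}$, inequality \eqref{cov} gives
\begin{align}\label{step2}
\E\big|\E[N_v|\cH^\pm_v]\big|\leq c_\Lambda r^{-1/8}.
\end{align}

\textbf{Step 3:} Finally, a short look into the future does not change the filter at most times. Fix $v$ and one of the two signs, and put
\[
F_t=f_v(X_t),\qquad e(t)=\big\|\E[F_t|\cK^\pm_t]\big\|_{L^2}^2\in[0,1].
\]
The $\sigma$-algebra $\cH^\pm_v$ contains $\cK^\pm_t$ and is contained in the one generated by $\cK^\pm_{t+\delta}$ and $g$. By orthogonality and \eqref{moments},
\begin{align*}
\big\|\E[F_t|\cH^\pm_v]-\eta^\pm_t(f_v)\big\|^2_{L^2}&\leq\big\|\E[F_t|\cK^\pm_{t+\delta}]\big\|^2_{L^2}-e(t)\\
&\leq e(t+\delta)-e(t)+2\|F_{t+\delta}-F_t\|_{L^2}\\
&\leq e(t+\delta)-e(t)+c_\rho\sqrt\delta .
\end{align*}
The integral of $e(t+\delta)-e(t)$ over $t$ is at most $\delta$. So the second term in \eqref{decomp} has average $L^1$-norm at most $c_\rho\delta^{1/4}$. Together with \eqref{step1} and \eqref{step2} this proves the theorem.
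\end{proof}

Let $\|\cdot\|_{v,\rho}$ denote the total variation distance between the marginals on $N_\rho(v)$.

\begin{Thm}\label{tv}
Assume that the model is observable. For every $\rho$ there is a function $\omega_\rho$ with $\omega_\rho(r)\to0$ as $r\to\infty$, depending only on $\rho$, $K$ and the modulus, such that for every block and every window
\[
\avg{\E\|\eta_t-\eta^-_t\|_{v,\rho}}\leq\avg{\E\|\eta^+_t-\eta^-_t\|_{v,\rho}}\leq\omega_\rho(r).
\]
\end{Thm}
\begin{proof}
The first inequality is Jensen's. For the second we may discard, at a cost $c_\rho/r$, all pairs $(v,t)$ with $N_\rho(v)\not\subset A$ or $t<t_0+1$.

Let $\mu^\pm$ be the marginals of $\eta^\pm_t$ on $N_\rho(v)$, and let $\gamma_\theta$ be the centred Gaussian density with covariance $\theta^2I$, where $\theta\leq1$. Lemma \ref{shift} gives $\E\|\mu^\pm-\mu^\pm*\gamma_\theta\|\leq c_\rho\theta$. Furthermore
\[
2\|\mu^+*\gamma_\theta-\mu^-*\gamma_\theta\|=\int\big|(\mu^+-\mu^-)\big(\gamma_\theta(z-\cdot)\big)\big|\,\dd z .
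\]
By \eqref{moments}, the region $|z|>m$ contributes at most $c_\rho/m$ in expectation. For $|z|\leq m$ we apply Theorem \ref{functions} to a multiple of $\gamma_\theta(z-\cdot)$. Altogether the average is at most
\[
c_\rho\Big(\theta+\frac1m\Big)+c_{\rho,\theta,m}\Big(\delta^{1/4}+c_{\Lambda(\rho,\delta)}\,r^{-1/8}\Big).
\]
Choose first $\theta$ and $m$, then $\delta$, and then $r$.
\end{proof}

Because they involve $\eta^+$, Theorems \ref{mean} and \ref{tv} also express filter stability and conditional decay of correlations. Exact knowledge of the remote signal, in time or in space, hardly changes the local posterior.

\begin{Rmk}\label{homogeneous}
The averages can be removed in the homogeneous case. Suppose that the coefficients do not depend on the site, and that the law of $X_0$ is stationary and translation invariant. For $t\geq r$, let $\eta^{v,r}_t$ be the conditional law of $X_t$ given the observation increments in $N_r(v)\times[t-r,t]$. Then, at every site and every such time,
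\[
\E|\eta_t(H^v)-\eta^{v,r}_t(H^v)|^2\leq c/r ,
\]
and for observable models $\E\|\eta_t-\eta^{v,r}_t\|_{v,\rho}\leq2\omega_\rho(r)$.

Indeed, take any cube $A\ni v$ of side $\min(r,n)$ and any window containing $t$. Both $\eta_t$ and $\eta^{v,r}_t$ condition on $\sigma$-algebras between $\cY^A_t$ and $\cG_t$, so their distance is controlled by that between $\eta^+_t$ and $\eta^-_t$. By the Markov property and invariance, the expectation of the latter depends only on the position of $(v,t)$ in the box. It remains to average over these positions.
\end{Rmk}

\subsection{Observable models}

We now verify Definition \ref{def obs} for fully observed models with arbitrary noise correlation, and for a class of partially observed models.

\begin{Lemma}\label{observable}
In each of the following cases the model is observable, with a modulus that depends only on $K$.
\begin{itemize}
\item[(a)] $H^v(x)=x^v$ for all $v$.
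\item[(b)] $\tilde C=0$, and every component of $H^v$ is either zero or a coordinate of $x^v$. Denote the observed coordinates by $y$. For each hidden coordinate $z$ there is an observed coordinate $y_i$, at a site within distance $K$, whose drift has the form $\ell(y)z+g(y)$. Here $\ell$ is either the constant one or a linear form with $|\nabla\ell|\geq1$.
\end{itemize}
\end{Lemma}
\begin{proof}
Call $f$ \emph{tame} if, for some $m$, it depends only on $N_m(v)$ and satisfies
\[
|f(0)|\leq m,\qquad|f(x)-f(x')|\leq m(1+|x|+|x'|)^m|x-x'|,
\]
where the norms are taken on $N_m(v)$. In this proof \emph{observable} means $(\delta,\Lambda)$-observable at $v$ for every $\delta$. Here $\Lambda$, like all implied constants, depends only on $\delta$, $K$ and the constants $m$ of the functions involved. Let $\mathcal L$ be the generator of the signal.

\medskip
\textbf{Step 1:} We establish three rules for producing observable functions.

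\emph{Rule 1.} Constants and linear combinations of observable functions are observable. So is any $f$ that can be approximated by observable functions in the norm $\sup_{t\geq1}\|f(X_t)\|_{L^2}$, uniformly over the models. This is immediate from the definition.

\emph{Rule 2.} Let $f$ be observable. Assume that $f$ is a polynomial, or that $\tilde C=0$ and $f$ is tame. Then, for a site $w$ at bounded distance from $v$, the function
\[
\mathcal A^w_if:=H^w_if+\big(\Gamma^w(\tilde C^w)^\tr\nabla_wf\big)_i
\]
is observable. To see this, put $\Delta_s=(Y^w_{t+s}-Y^w_t)_i$. By \eqref{moments},
\[
s^{-1}\E[\Delta_sf(X_{t+s})\,|\,\cF_t]=\mathcal A^w_if(X_t)+O(\sqrt s)\qquad\text{in }L^2 .
\]
For polynomials this follows from It\^o's product rule, and for $\tilde C=0$ from the independence of $X$ and $V$. We may replace $\Delta_s$ by $[\Delta_s]_1$, since the difference is at most $|\Delta_s|^4$. Now let $\phi$ observe $f$ with tolerance $s^2$. By the tower property at time $t+s$, the bounded Lipschitz functional
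\[
s^{-1}[\Delta_s]_1\,\phi(Y_{t+s+\cdot}-Y_{t+s})
\]
observes $\mathcal A^w_if$ with error $O(\sqrt s)$. It uses a time interval of length $s+s^2$.

\emph{Rule 3.} If $f$ is an observable polynomial, then $\mathcal Lf$ is observable. With $\phi$ as before, use
\[
s^{-1}\big(\phi(Y_{t+s+\cdot}-Y_{t+s})-\phi(Y_{t+\cdot}-Y_t)\big)
\]
together with $s^{-1}\E[f(X_{t+s})-f(X_t)\,|\,\cF_t]=\mathcal Lf(X_t)+O(\sqrt s)$.

We also need weighted approximation. For $\epsilon,\kappa>0$ and a tame function $h$, there is a polynomial $p$ in the same variables with
\begin{align}\label{bernstein}
|h(x)-p(x)|\leq\epsilon\,e^{\kappa|x|^2}.
\end{align}
Indeed, the functions $pe^{-\kappa|x|^2}$ are dense in $C_0$: if a finite measure annihilates them, its product with $e^{-\kappa|x|^2}$ has an entire Fourier transform that vanishes to all orders at zero. By the Arzel\`a--Ascoli theorem, $p$ can be taken from a finite set that depends only on $\epsilon$, $\kappa$ and $m$. For small $\kappa$, the weight in \eqref{bernstein} evaluated at $X_t$ is bounded in $L^4$ by Assumption \ref{ass}. In view of Rule 1, it therefore suffices to show that all polynomials are observable.

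\medskip
\textbf{Step 2:} In case (a), $\mathcal A^w_ip$ equals $x^w_ip$ plus a polynomial of lower degree than $p$. The claim follows from Rules 1 and 2 by induction on the degree.

\medskip
\textbf{Step 3:} In case (b), Rule 2 shows that tame observable functions may be multiplied by polynomials in $y$. By \eqref{bernstein}, H\"older's inequality and Rule 1, they may be multiplied by any tame function of $y$.

We use induction on the degree $j$ in the hidden coordinates, the case $j=0$ being settled. Let $p$ have degree at most $j$ in these coordinates, and let $z$ and $y_i$ be as in the statement. Then
\[
\mathcal L(y_ip)-y_i\mathcal Lp=\ell zp+gp+\tilde p ,
\]
where $\tilde p$ is a linear combination of first derivatives of $p$. The left hand side is observable by Rules 2 and 3, and so are $gp$ and $\tilde p$. Hence $\ell zp$ is observable. If $\ell=1$ we are done.

Otherwise we multiply by $\ell/(\ell^2+\theta^2)$ and find that $zp\,\ell^2/(\ell^2+\theta^2)$ is observable. As $\theta\to0$ this converges to $zp$ in the norm of Rule 1, provided that $\Pb(|\ell(X_t)|\leq\epsilon)\to0$ as $\epsilon\to0$, uniformly for $t\geq1$. To check this, compare $[-\epsilon,\epsilon]$ with $N$ disjoint translates, spaced $3\epsilon$ apart. Lemma \ref{shift} with the trivial $\sigma$-algebra gives
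\[
\Pb(|\ell(X_t)|\leq\epsilon)\leq1/N+cN\epsilon .
\]
Thus $zp$ is observable, which completes the induction.
\end{proof}

\section{The consistency of the local particle filter}\label{sec particles}

\begin{Thm}\label{main}
There is a constant $c$, depending only on $K$, with the following property. If $M\geq\exp(c\,r^{k+1}\log r)$, then for every $n$, every block and every window the local particle filter \eqref{lpf}--\eqref{weights} satisfies
\begin{align}\label{main mean}
\avg{\E\big|\eta^M_t([H^v]_r)-\eta_t(H^v)\big|^2}\leq\frac cr .
\end{align}
If the model is observable, then for every $\rho\leq r^2$ also
\begin{align}\label{main law}
\avg{\,\sup_f\E\big|\eta^M_t(f)-\eta_t(f)\big|\,}\leq2\omega_\rho(r)+\frac{c_\rho}r .
\end{align}
The supremum runs over all measurable functions of $x^{N_\rho(v)}$ that are bounded by one.
\end{Thm}

\begin{Rmk}
The filter for the whole torus consists of at most $cr^kMd_x$ scalar equations at any time. An average excess error $\epsilon$ in \eqref{main mean} is therefore reached with
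\[
d_x\exp\big(c\,\epsilon^{-k-1}\log(1/\epsilon)\big)
\]
equations, for all times. The dependence on the dimension is linear, but the dependence on the accuracy is severe, and we do not claim that the scheme is practical as it stands. Where the weak interaction theory of \cite{RvH1} applies, it gives pointwise bounds with an exponentially small bias. Remark \ref{algebraic} rules this out in the present generality. We do not know the optimal power of $r$, and we have not made $\omega_\rho$ explicit.
\end{Rmk}

\begin{proof}[Proof of Theorem \ref{main}]
The main point is the estimate
\begin{align}\label{mc}
\E|\eta^M_t(f)-\eta^-_t(f)|\leq cr^{-3}
\end{align}
for all $t$ in the window and all functions $f$ of $x^{A^K}$ with $|f|\leq1$. We first compare the true model with the halo model started at $t_0$, and then bound the Monte Carlo error in the latter.

\medskip
\textbf{Step 1:} Let $X^\circ$ equal $X$ on $A^K$ and $\check X$ on $A^+\setminus A^K$. For $v\in A$ we have $H^v(X^\circ)=H^v(X)$. Hence $(X^\circ,Y^A)$ solves the halo model with driving path $\beta+\int\theta$, where
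\[
(\Sigma^v)^{1/2}\theta^v=\begin{cases}\big(B^v(X)-\check B^v(X^\circ),\,0\big),&v\in A^K,\\ \big(\check B^v(\check X)-\check B^v(X^\circ),\,0\big),&v\in A^+\setminus A^K.\end{cases}
\]
This vanishes outside $A^{2K}$, and
\[
|\theta^v|\leq c\lambda\mathfrak d+c\,|B^v(X)-B^v([X]_\lambda)| .
\]
By Lemma \ref{speed}, $\E\int|\theta|^2\leq c\lambda^2r^{k+1}r^{-k-8}\leq cr^{-6}$. Lemma \ref{girsanov} and Pinsker's inequality show that the laws of $(X^{A^K},Y^A)$ and $(\check X^{A^K},\check Y^A)$ are within $cr^{-3}$ in total variation.

If two joint laws are within $\epsilon$, their conditional laws are within $2\epsilon$ on average. It thus suffices to prove \eqref{mc} when the data are generated by the halo model and $\eta^-_t$ is replaced by the exact filter $\check\eta_t$ of that model.

\medskip
\textbf{Step 2:} For $v\in A$ put $\bar V^v=(R^v)^{-1/2}\Gamma^vV^v$ and decompose
\[
C^vW^v+\tilde C^vV^v=G^v(R^v)^{1/2}\bar V^v+(Q^v)^{1/2}\bar W^v,
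\]
where $\bar W^v$ is a Brownian motion independent of $\bar V^v$. Then $\check X$ solves \eqref{lpf} driven by $\check Y^A$. So it is a causal function of $\check Y^A$ and of
\[
\Xi=\big(X^{A^+}_{t_0},\ \bar W^A,\ (W,V)^{A^+\setminus A}\big),
\]
where only increments after $t_0$ are taken. The variable $\Xi$ is independent of $\bar V^A$, and the particles are the same function of independent copies $\Xi^i$.

Given $\Xi$, the process $\check Y^A$ solves an equation with Lipschitz drift. By Girsanov's theorem \cite[Chapter 7]{LS}, its conditional law has the density $L_t(\Xi,\cdot)$ from \eqref{weights} with respect to the law of the observation noise. Its unconditional density $\bar L_t$ is the average of $L_t$ over $\Xi$. By Bayes' formula, $w=L_t/\bar L_t$ is the density of the posterior of $\Xi$ with respect to its prior.

Let $w_i$ and $f_i$ be the values of $w$ and $f$ for particle $i$, and let $\bar w=\frac1M\sum_iw_i$. Then
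\[
|\eta^M_t(f)-\check\eta_t(f)|\leq\Big|\frac1M\sum_iw_i\big(f_i-\check\eta_t(f)\big)\Big|+2|\bar w-1| .
\]
Given the data, both terms are averages of independent centred variables. Split $w_i$ according to whether $w_i\leq e^a$. The lower part has second moment at most $e^a$. The upper part has mean $\Pb(w>e^a)$, where $w$ is now evaluated at the $\Xi$ that generated the data. This gives
\begin{align}\label{is}
\E|\eta^M_t(f)-\check\eta_t(f)|\leq c\sqrt{e^a/M}+c\,\Pb(w>e^a).
\end{align}

We have $\Pb(\bar L_t\leq e^{-a/2})\leq e^{-a/2}$, because $\bar L_t$ is the density of the data. With $h=((R^v)^{-1/2}H^v(\check X))_{v\in A}$,
\[
\log L_t=\Big(\int_{t_0}^th\cdot\dd\bar V-\frac12\int_{t_0}^t|h|^2\dd s\Big)+\int_{t_0}^t|h|^2\dd s .
\]
The bracket is the logarithm of a supermartingale started at one, so it exceeds $a/4$ with probability at most $e^{-a/4}$. By Lemma \ref{speed}, the last integral is at most $c\lambda^2r^{k+1}$ outside an event of probability $cr^{-3}$. Taking for $a$ a large multiple of $r^{k+1}\log r$, and $M\geq e^{2a}$, turns \eqref{is} into \eqref{mc}.

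\medskip
\textbf{Step 3:} Apply \eqref{mc} to the components of $[H^v]_r/r$. This gives
\[
\E|\eta^M_t([H^v]_r)-\eta^-_t([H^v]_r)|^2\leq cr^2r^{-3}.
\]
By \eqref{moments}, $\E|H^v(X_t)-[H^v(X_t)]_r|^2\leq c/r$. Together with Theorem \ref{mean} this proves \eqref{main mean}. Estimate \eqref{main law} follows from \eqref{mc} and Theorem \ref{tv}, since the sites with $N_\rho(v)\not\subset A$ contribute at most $c_\rho/r$.
\end{proof}

\begin{Rmk}
This filter can be combined with an EnKBF so that nothing is lost where the EnKBF is already accurate. Let $\hat H^1,\hat H^2$ be two adapted, square integrable estimates of $(H^v(X))_{v\in A}$. Define their likelihoods $L^1,L^2$ as in \eqref{weights}, and set
\[
\hat H^0=\frac{L^1\hat H^1+L^2\hat H^2}{L^1+L^2}.
\]
By It\^o's formula the likelihood of $\hat H^0$ is $L^0=(L^1+L^2)/2$, so $\log L^0\geq\log L^j-\log2$ for $j=1,2$. Taking expectations gives, in the norm weighted by $(R^v)^{-1}$,
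\[
\avg{\E|\hat H^{0,v}_t-H^v(X_t)|^2}\leq\min_{j=1,2}\avg{\E|\hat H^{j,v}_t-H^v(X_t)|^2}+\frac{2\log2}{r|A|}.
\]
\end{Rmk}

\section{The Lorenz 96 model}\label{sec L96}

Let $k=q=q'=1$ and $n\geq6$. For a forcing $F\in\R$ consider
\begin{align}\label{L96}
\dd X^v_t=\big((X^{v+1}_t-X^{v-2}_t)X^{v-1}_t-X^v_t+F\big)\dd t+C\dd W^v_t+\tilde C\dd V^v_t ,
\end{align}
with scalars $C\neq0$ and $\tilde C$, and with observation noise of any size $\Gamma\neq0$. Assume that the $X^v_0$ are independent and satisfy $\E\exp(|X^v_0|^2/K_0)\leq2$.

\begin{Thm}\label{thm L96}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $H^v(x)=x^v$ for all $v$.
\item[(b)] $\tilde C=0$, $n$ is divisible by three, and $H^v(x)=x^v$ if $3\nmid v$, while $H^v=0$ otherwise.
\end{itemize}
Then Assumption \ref{ass} holds and the model is observable, with $K$ and a modulus that depend only on $F,C,\tilde C,\Gamma$ and $K_0$. In particular \eqref{main mean} and \eqref{main law} hold uniformly in the dimension and in time, and \eqref{main law} includes the unobserved sites.
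\end{Thm}
\begin{proof}
Parts (i) and (ii) of Assumption \ref{ass} are clear. Once (iii) is known, observability follows from Lemma \ref{observable}: in case (b) the hidden coordinate $x^v$ enters the drift at site $v+1$ with the factor $\ell=x^{v+2}-x^{v-1}$. It remains to prove (iii). Constants may now depend on the listed parameters, but not on $n$.

\medskip
\textbf{Step 1:} Fix $v$. For $b\geq1$ define
\[
w_u=(1+\mathrm{dist}(u,v)/b)^{-2},\qquad E^b_t=\sum_uw_u|X^u_t|^2 .
\]
Then $\sum_uw_u\leq3b$, neighbouring weights are comparable, and $|w_{u+1}-w_u|\leq cw_u^{3/2}/b$. Summation by parts gives
\[
\sum_uw_ux^u(x^{u+1}-x^{u-2})x^{u-1}=\sum_u(w_u-w_{u+1})x^{u-1}x^ux^{u+1}\leq\frac cb\Big(\sum_uw_u|x^u|^2\Big)^{3/2}.
\]
By It\^o's formula there is therefore $\theta>0$ such that, as long as $E^b\leq\theta b^2$,
\[
\dd E^b_t\leq(-E^b_t+cb)\dd t+\dd m_t,\qquad\dd\langle m\rangle_t\leq cb^2\dd t,
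\]
with a local martingale $m$.

Suppose that $E^b_{s_0}\leq\theta b^2/2$, and stop when $E^b$ reaches $\theta b^2$. By the exponential martingale inequality, the stopped integral $\int_{s_0}^se^{u-s_0}\dd m_u$ stays below $\theta b^2/32$ on $[s_0,s_0+4]$, except with conditional probability $e^{-b^2/c}$. Let $b\geq b_0$ be so large that the term $cb$ is also below $\theta b^2/32$. Outside the exceptional event the stopping level is then not reached, and
\begin{align}\label{energy}
E^b_s\leq e^{-(s-s_0)}E^b_{s_0}+\theta b^2/16\qquad\text{for }s\in[s_0,s_0+4].
\end{align}

\textbf{Step 2:} We pass from large scales to small ones. Put
\[
p_b=\sup_{t\geq0}\Pb\Big(\sup_{t\leq s\leq t+1}E^b_s>\theta b^2/2\Big).
\]
For $t\geq3$ apply \eqref{energy} at scale $2b$ with $s_0=t-3$. Since $E^b\leq E^{2b}$ and $e^{-3}/2+1/16\leq1/8$, the probability in question is at most $p_{2b}+e^{-b^2/c}$.

For $t<3$ apply \eqref{energy} at scale $b$ with $s_0=0$. By independence and Jensen's inequality, $\E\exp(E^b_0/K_0)\leq2^{3b}$. Hence $E^b_0\leq\theta b^2/4$ except with probability $ce^{-b^2/c}$. Combining both cases,
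\[
p_b\leq p_{2b}+ce^{-b^2/c}\qquad\text{for }b\geq b_0 .
\]

With $w\equiv1$ the cubic term vanishes. The same computation then gives global existence and $\sup_t\E\sup_{t\leq s\leq t+1}|X_s|^2<\infty$ for each fixed $n$. Therefore $p_b\to0$ as $b\to\infty$. Summing over the scales $2^jb$ yields $p_b\leq ce^{-b^2/c}$, with a constant independent of $n$. Since $|X^v_s|^2\leq E^b_s$, this is condition (iii) for a sufficiently large $K$.
\end{proof}

\end{document}
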